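# Stable operators from separated exterior data: uniqueness without regularity, and smooth counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-H. Lin showed that separated exterior measurements determine the angular density of a symmetric stable operator within certain real-analytic classes, and left the smooth case open. We show that uniqueness can fail for smooth, strictly positive densities. On the other hand, if the observation set surrounds the domain, we recover the order and the spectral measure with no regularity assumption. One measurement suffices if the source is surrounded too. If the observation set is only a thin screen as wide as the domain, a generic smooth density is determined among all stable operators. We also strengthen the known analytic results.

## 1. Introduction

### 1.1. The problem

Let $n\ge2$. A *stable operator* is an operator
$$
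Lu(x)=\frac12\int_{S^{n-1}}\int_0^\infty\big(2u(x)-u(x+r\theta)-u(x-r\theta)\big)\frac{dr}{r^{1+2s}}\,d\mu(\theta).
$$
Here $0<s<1$, and $\mu$ is a finite, nonnegative, even measure that is not supported in a hyperplane. If $d\mu=a\,d\theta$, we call $a$ the *density*.

The symbol
$$A(\xi)=c_s\int|\xi\cdot\theta|^{2s}d\mu(\theta)$$
is comparable to $|\xi|^{2s}$. We have $Lu=k*u$, where the *kernel* $k=\mathcal F^{-1}A$ is an even distribution, homogeneous of degree $-n-2s$. Off the origin, $-k$ is the measure $\nu=r^{-1-2s}dr\,d\mu$. Thus $L$ determines $(s,\mu)$, and $L$ acts on the space $\mathcal E'$ of compactly supported distributions.

Let $\Omega$ be a nonempty bounded open set, and put $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Let $W_1,W_2\Subset\Omega_e$ be nonempty open sets, the *windows*. Write $\widetilde H^s(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. For $f\in C_c^\infty(W_1)$, solve
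$$
Lu_f=0\ \text{ in }\Omega,\qquad u_f-f\in\widetilde H^s(\Omega),
$$
and set $\Lambda_Lf=(Lu_f)|_{W_2}$.

We say that $L$ is **determined** if no other stable operator, of any order and with any spectral measure, has the same map $\Lambda_L$. Objects belonging to two operators $L_1,L_2$ carry the corresponding subscripts.

### 1.2. Previous results

Lin [L, Question 1] asked whether $\Lambda_L$ determines the density. For a known $s$, he proved that $\Lambda_1=\Lambda_2$ implies $a_1=a_2$ in three cases [L, Theorems 1.1, 1.3, 1.4]:

1. The windows overlap and both densities are smooth.
2. Both densities are finite sums of spherical harmonics.
3. Both densities are real analytic, and both windows lie in the unbounded component of $\Omega_e$.

The case of smooth densities and separated windows, $\overline W_1\cap\overline W_2=\emptyset$, is left open in [L, §5.1]. To our knowledge these are the best results on the question.

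In related work, Lin and Liu [LL] recover from one measurement the orders and coefficients in a sum of fractional powers of a *known* elliptic operator. Covi, García-Ferrero and Rüland [CGR] recover potentials for known stable operators with kernels supported in cones. Berger and Schilling [BS] characterize unique continuation for Lévy operators, and show that it can fail for Lévy measures of full support.

### 1.3. New results

Let $K$ be a nonempty compact convex set and $W$ an open set. We say that $W$ **screens** a direction $\omega\ne0$ if it cuts the half-cylinder $K+[0,\infty)\omega$. Precisely, there must be a bounded open set $D\supset K$ with
$$
\partial D\cap\big(K+[0,\infty)\omega\big)\subset W .
$$
The screened directions form an open cone $\Gamma(W,K)$. We say that $W$ **surrounds** $K$ if
$$\Gamma(W,K)\cup-\Gamma(W,K)=\mathbb R^n\setminus\{0\}.$$

For example, any neighbourhood of the boundary of a bounded open set $D\supset K$ surrounds $K$. If $K\subset\overline B_\rho$ and $R>\rho$, so does any neighbourhood of the cap $\{|x|=R,\ x_n\ge-\rho\}$. Any neighbourhood of the disc $\{x_n=R,\ |x'|\le\rho\}$ screens $e_n$. Here and below $x=(x',x_n)$.

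**Theorem A (arbitrary spectral measures).**

(i) *Suppose that $W_2$ surrounds $\operatorname{conv}\overline\Omega$. Then $L$ is determined, provided that*
$$
\frac{y-z}{|y-z|}\in\operatorname{supp}\mu\quad\text{for some }y\in W_1,\ z\in\Omega. \tag{1}
$$
*In particular, for every $W_1$, every $L$ whose spectral measure has full support is determined.*

(ii) *Let $0\ne f\in C_c^\infty(W_1)$, and suppose that $W_2$ surrounds $\operatorname{conv}(\overline\Omega\cup\operatorname{supp}f)$. Then for any two stable operators, $\Lambda_1f=\Lambda_2f$ implies $L_1=L_2$.*

Condition (1) cannot be omitted from (i). If $\operatorname{supp}\mu$ avoids all directions from $W_1$ to $\Omega\cup W_2$, then $\Lambda_L=0$. This is a domain-of-dependence effect, as in [CGR]. The next theorem shows that strict positivity does not restore uniqueness for general windows.

**Theorem B (smooth positive counterexamples).** *Suppose that $\Omega$ is invariant under $x_n\mapsto-x_n$, and that the images of $\overline\Omega,\overline W_1,\overline W_2$ under $x\mapsto x'$ are pairwise disjoint. Then for every $s$ there are two distinct, strictly positive, even $C^\infty$ densities with $\Lambda_1=\Lambda_2$.*

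If $n\ge3$ and $\Omega$ is a ball centred at $0$, this applies to small neighbourhoods of *any* two distinct exterior points: choose the $x_n$-axis orthogonal to both.

For windows that screen only some directions, we need two more definitions.

- A distribution $k$ is **free** on an open cone $\Gamma$ if no nonzero homogeneous complex polynomial $P$ satisfies $P(\partial)k=0$ on $\Gamma$. This forces $\Gamma\neq\emptyset$.
- A density with spherical harmonic expansion $a=\sum a_\ell$ is **entire** if $\|a_\ell\|_\infty^{1/\ell}\to0$. Entire densities are real analytic, and they include all finite sums of harmonics.

**Theorem C (one screen).** *Put $\Gamma_j=\Gamma(W_j,\operatorname{conv}\overline\Omega)$ and assume $\Gamma_2\ne\emptyset$. Then $L$ is determined in each of the following cases:*

(i) *its kernel is free on $\Gamma_1$ and on $\Gamma_2$;*

(ii) *it has a real-analytic density, and $W_1$ meets the unbounded component of $\Omega_e$;*

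(iii) *it has an entire density, as $(-\Delta)^s$ does.*

*Moreover, for every $W_1$, every $s$ and every $r\in\{0,1,\dots,\infty\}$, the densities of determined operators contain a dense $G_\delta$ subset of the strictly positive even functions in $C^r(S^{n-1})$.*

In (ii) and (iii), no regularity is required of the competing operator.

**Example.** Take $\Omega=B_1$, $W_1=B(2e_1,\frac12)$ and
$$W_2=\{5<|x|<6,\ |x'|>3\},$$
a shell with two opposite holes. Some smooth positive densities are not determined (Theorem B), but a generic one is (Theorem C). If either hole is filled, one measurement determines every stable operator (Theorem A).

The last theorem needs no screening. It contains Lin's results 2 and 3, and reduces both to one measurement.

**Theorem D (small windows).** *Let $L_1,L_2$ have real-analytic densities and possibly different orders.*

(i) *Let $0\ne f\in C_c^\infty(W_1)$ and $\Lambda_1f=\Lambda_2f$. Then $L_1=L_2$ if either*

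- (a) *$W_2$ meets the unbounded component of $\Omega_e\setminus\operatorname{supp}f$; or*
- (b) *both densities are entire, $s_1=s_2$, and $W_2\not\subset\operatorname{supp}f$.*

(ii) *Let $\Lambda_1=\Lambda_2$. Then $L_1=L_2$ if at least one window meets the unbounded component of $\Omega_e$, or if both windows meet the same component.*

Lin's result 1 is extended to all stable operators in §2.

We do not classify all window configurations. In particular, we do not settle generic smooth uniqueness when neither window screens a direction. Nor do we treat non-entire analytic densities with windows in two different bounded components of $\Omega_e$.

**Method.** A homogeneous kernel satisfies Euler's equation, however rough its angular part is. The microlocal Holmgren theorem therefore carries information from a screen to infinity. This use of analytic wave front sets follows the support theorems of Boman and Quinto [BQ]. At infinity we use the whole multipole expansion, whereas [L] uses a leading far-field term. Finally, we remove the direct interaction between the windows by commuting with translations and dilations.

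## 2. Preliminaries

Pairings are bilinear, and $\hat u(\xi)=\langle u,e^{-ix\cdot\xi}\rangle$. The form $\langle Lu,v\rangle$ is symmetric and bounded on $H^s$. By the fractional Poincaré inequality it is coercive on the real functions in $\widetilde H^s(\Omega)$.

Hence there is a Green operator $G:L^2(\Omega)\to\widetilde H^s(\Omega)$ with $LG\phi=\phi$ in $\Omega$. It is symmetric and injective. It preserves nonnegativity by the weak maximum principle (test with the negative part). Thus
$$
u_f=f+Vf,\qquad Vf=-G(Lf|_\Omega),\qquad \operatorname{supp}Vf\subset\overline\Omega,
$$
and for $g\in C_c^\infty(W_2)$,
$$
\langle\Lambda f,g\rangle=\langle Lf,g\rangle-\int_\Omega G(Lf|_\Omega)\,Lg\,dx. \tag{2}
$$
By the symmetry of (2), the equality $\Lambda_1=\Lambda_2$ is preserved when the windows are interchanged. Note also that $V$ is unchanged when $L$ is multiplied by a positive constant.

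If $f\ge0$, then $-Lf=\nu*f\ge0$ in $\Omega$, so $Vf\ge0$. If in addition $f(y)>0$, with $y,z$ as in (1), then $\nu*f(z)>0$, so $Vf\ne0$.

**Overlapping windows.** Suppose $x_0\in W_1\cap W_2$. For real $\phi\in C_c^\infty(\mathbb R^n)$ and large $\lambda$, put $f_\lambda(x)=\phi(\lambda(x-x_0))$. Since $\nu$ is finite away from $0$, we have $\|Lf_\lambda\|_{L^2(\Omega)}\le C\|f_\lambda\|_{L^2}$. So (2) gives
$$
\lambda^n\langle\Lambda f_\lambda,f_\lambda\rangle=\lambda^{2s}\langle L\phi,\phi\rangle+O(1).
$$
This determines $s$ and the quadratic form of $L$. Thus overlapping windows determine every stable operator.

## 3. Proof of Theorem B

Let $J(x',x_n)=(x',-x_n)$. By compactness there is $\epsilon\in(0,1)$ such that $|x'-y'|\ge\epsilon|x-y|$ whenever $x,y$ belong to two different sets among $\overline\Omega,\overline W_1,\overline W_2$.

Choose a smooth positive function $\psi$ on $[0,1]$ that is constant near $0$ and equals $t^{-n-2s}$ for $t\ge\epsilon$. Choose a smooth even $h\ge0$ on the sphere, supported in $\{|\theta'|<\epsilon\}$, with $h\circ J\ne h$. Narrow bumps at $\pm\theta_0$, where $0<|\theta_0'|<\epsilon$, will do. Set
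$$
a_1(\theta)=\psi(|\theta'|)+h(\theta),\qquad a_2=a_1\circ J .
$$
These densities are distinct, smooth, even and strictly positive. They satisfy
$$
k_1(z)=k_2(z)=-|z'|^{-n-2s}\qquad\text{for }|z'|\ge\epsilon|z|>0. \tag{3}
$$

Let $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$. By (3), the number $\langle L_jf,g\rangle$ and the functions $\phi=L_jf|_\Omega$ and $\chi=L_jg|_\Omega$ do not depend on $j$. Moreover, $\phi$ and $\chi$ depend only on $x'$, so they are $J$-invariant.

Since $J$ preserves $\Omega$ and conjugates $L_1$ to $L_2$,
$$G_2\phi=(G_1(\phi\circ J))\circ J=(G_1\phi)\circ J.$$
Hence $\int_\Omega\chi\,G_2\phi=\int_\Omega\chi\,G_1\phi$, and (2) gives $\Lambda_1=\Lambda_2$. ∎

These kernels satisfy $\partial_nk_j=0$ in all screened directions. So the freeness hypothesis in Theorem C(i) cannot be replaced by $\Gamma_1,\Gamma_2\neq\emptyset$.

## 4. From a screen to infinity

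We use three standard facts about the analytic wave front set $WF_A$, from [H, Theorems 8.6.1, 8.5.4′ and 8.5.6].

- **(H1)** If $\mathcal PT=0$, where $\mathcal P$ is a differential operator with analytic coefficients, then $WF_A(T)$ lies in the characteristic set of $\mathcal P$.
- **(H2)** Suppose that $(x,z)\mapsto x$ is proper on $\operatorname{supp}T$. If $(x,\xi)\in WF_A(\int T\,dz)$, then $(x,z;\xi,0)\in WF_A(T)$ for some $z$.
- **(H3)** Suppose that a real-valued analytic function $\Phi$ attains its maximum over $\operatorname{supp}F$ at $x$, and that $d\Phi(x)\ne0$. Then $(x,\pm d\Phi(x))\in WF_A(F)$.

We say that $F$ *vanishes at infinity in* an open cone $\Gamma\subset\mathbb R^n\setminus\{0\}$ if, for every $\varphi\in C_c^\infty(\Gamma)$, we have $\langle F,\varphi(\varepsilon\,\cdot)\rangle=0$ for all small $\varepsilon>0$.

**Lemma 1.** *Let $w_1,w_2\in\mathcal E'$ be supported in a compact convex set $K$. If $F=L_1w_1-L_2w_2$ vanishes on an open set $W$, then it vanishes at infinity in $\Gamma(W,K)$.*

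*Proof.* The distribution $T_j(x,z)=k_j(x-z)w_j(z)$ is a tensor product in the coordinates $(x-z,z)$. Euler's equation for $k_j$ gives
$$
\big((x-z)\cdot\nabla_x+n+2s_j\big)T_j=0 .
$$
Since $L_jw_j=\int T_j\,dz$, (H1) and (H2) yield
$$
(x,\xi)\in WF_A(F)\ \Longrightarrow\ \xi\cdot(x-z)=0\ \text{ for some }z\in K. \tag{4}
$$

Let $\omega$ be screened, with $D$ as in the definition. The compact set $\partial D\setminus W$ misses the closed set $K+[0,\infty)\omega$. Put
$$
Z=\{t\eta:t\ge0,\ |\eta-\omega|<\delta\},\qquad U=K+Z+B_\delta .
$$
For small $\delta>0$, the open set $U$ satisfies $U\cap\partial D\subset W$, and $K+B_\delta\subset D$. (This also shows that $\Gamma(W,K)$ is open.)

Define $\widetilde F\in\mathcal D'(U)$ to be $F$ on $U\setminus\overline D$ and $0$ on $U\cap(D\cup W)$. These two open sets cover $U$, and the definitions agree on their intersection. Locally $\widetilde F$ is either $F$ or $0$, so it satisfies (4). We claim that $\widetilde F=0$.

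Suppose instead that $z_0+\gamma+b\in\operatorname{supp}\widetilde F$, with $z_0\in K$, $\gamma\in Z$ and $|b|<\delta$. Fix $\rho\in(|b|,\delta)$ and set
$$
K_t=K+[0,t]\gamma,\qquad \Sigma=\operatorname{supp}\widetilde F\cap(K_1+\overline B_\rho).
$$
The set $K_1+\overline B_\rho$ is a compact subset of $U$, so $\Sigma$ is compact. The continuous function $\operatorname{dist}(K_t,\Sigma)$ exceeds $\rho$ at $t=0$ and is less than $\rho$ at $t=1$. Choose $t$ where it equals $\rho$, and choose $x\in\Sigma$, $p\in K_t$ with $|x-p|=\rho$.

The open ball $B(p,\rho)$ misses $\operatorname{supp}\widetilde F$. By (H3) with $\Phi=-|\cdot-p|^2$, we get $(x,x-p)\in WF_A(\widetilde F)$. But $p$ is the point of the convex set $K_t\supset K$ nearest to $x$. Hence
$$(x-p)\cdot(x-z)\ge\rho^2\qquad\text{for all }z\in K.$$
This contradicts (4) and proves the claim.

Thus $F=0$ on $U\setminus\overline D$. This set contains every $t\eta$ with $|\eta-\omega|<\delta/2$ and $t$ larger than a fixed constant. Covering $\operatorname{supp}\varphi$ by finitely many such balls $B(\omega,\delta/2)$ completes the proof. ∎

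For $w\in\mathcal E'$ and $m\in\mathbb N_0$, define the homogeneous polynomial
$$
w^{[m]}(\zeta)=\frac1{m!}\big\langle w(z),(-z\cdot\zeta)^m\big\rangle .
$$
Then $\hat w(\xi)=\sum_m w^{[m]}(i\xi)$. Put $w^{[m]}=0$ for real $m\notin\mathbb N_0$, and write $d=2s_1-2s_2$. We call a pair $(w_1,w_2)\in\mathcal E'\times\mathcal E'$ **matched on** $\Gamma$ if
$$
w_1^{[m]}(\partial)k_1=w_2^{[m+d]}(\partial)k_2\quad\text{on }\Gamma,\quad\text{for all }m\in\mathbb R. \tag{5}
$$

**Lemma 2.** *If $L_1w_1-L_2w_2$ vanishes at infinity in $\Gamma$, then $(w_1,w_2)$ is matched on $\Gamma$.*

*Proof.* For $\varphi\in C_c^\infty(\Gamma)$, the function $L\varphi$ is smooth, and $\partial^\alpha L\varphi(0)=\langle(-\partial)^\alpha k,\varphi\rangle$. Homogeneity and Taylor's formula give the asymptotic expansion
$$
\langle Lw,\varphi(\varepsilon\,\cdot)\rangle=\varepsilon^{2s}\langle w,(L\varphi)(\varepsilon\,\cdot)\rangle\sim\sum_{m\ge0}\varepsilon^{2s+m}\langle w^{[m]}(\partial)k,\varphi\rangle
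$$
as $\varepsilon\to0$. Compare the coefficients of $\varepsilon^{2s_1+m}$ for $L_1w_1$ and $L_2w_2$. ∎

## 5. Three algebraic lemmas

**Lemma 3.** *Let $k\ne0$ be a linear combination of kernels of stable operators of the same order. Then $k$ is free on $\Gamma$ if $\Gamma\cup-\Gamma=\mathbb R^n\setminus\{0\}$. If $k$ is real analytic off $0$, it is free on every nonempty open cone.*

*Proof.* Suppose that $P(\partial)k=0$ on $\Gamma$, with $P$ homogeneous of degree $m$. By parity in the first case, and by analytic continuation in the second, $P(\partial)k$ is supported at $0$.

Hence $P(i\xi)\hat k(\xi)$ is a polynomial. It is positively homogeneous of degree $m+2s$ and has parity $(-1)^m$. Since $2s$ is not an even integer, it vanishes. The function $\hat k$ is continuous and not identically zero, so $P=0$. ∎

**Lemma 4.** *Suppose that $k_1$ is free on $\Gamma$, and that some pair matched on $\Gamma$ has nonzero first component. Then there are nonzero homogeneous polynomials $P,Q$, with $\deg Q=\deg P+d$, such that*
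$$
P(\partial)k_1=Q(\partial)k_2\quad\text{on }\Gamma, \tag{6}
$$
*and such that every pair matched on $\Gamma$ satisfies*
$$
Q(\partial)w_1=P(\partial)w_2\quad\text{on }\mathbb R^n. \tag{7}
$$

*Proof.* For the given pair, choose $m$ with $P:=w_1^{[m]}\ne0$, and set $Q=w_2^{[m+d]}$. Then (6) holds, and $Q\ne0$ by freeness.

For any matched pair and any $m$, (5) and (6) give
$$
\big(Qw_1^{[m]}-Pw_2^{[m+d]}\big)(\partial)\,k_1=0\quad\text{on }\Gamma .
$$
The polynomial in parentheses is homogeneous, so it is zero. Summing over $m$ gives $Q(i\xi)\hat w_1=P(i\xi)\hat w_2$. ∎

Let $E=x\cdot\nabla$. For a linear map $T$ from test functions on an open set to $\mathcal D'(\mathbb R^n)$, and for $\sigma\in\mathbb R$, put
$$
\operatorname{ad}_\sigma T=(E+\sigma)T-TE .
$$
These operations commute with one another, and $\operatorname{ad}_0I=0$.

Let $M$ be a stable operator of order $\rho=2s$, or a homogeneous constant-coefficient differential operator of order $\rho$. Then $EM=M(E-\rho)$ on $\mathcal E'$. So if $T$ takes values in $\mathcal E'$,
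$$
[\partial_j,MT]=M[\partial_j,T],\qquad \operatorname{ad}_\sigma(MT)=M\operatorname{ad}_{\sigma-\rho}T. \tag{8}
$$
Also, if all the distributions $Tf$ vanish on a fixed open set, the same is true for $[\partial_j,T]$ and $\operatorname{ad}_\sigma T$.

**Lemma 5.** *Let $B$ be a ball and let $T:C_c^\infty(B)\to\mathcal E'$ be linear. Suppose that $[\partial_j,T]=0$ for all $j$, and that $\operatorname{ad}_\sigma\operatorname{ad}_\tau T=0$. Then $T$ is a constant-coefficient differential operator. If $\sigma=\tau=0$, it is a multiple of the identity.*

*Proof.* Fix $\zeta\in\mathbb C^n$ and suppose $\hat f(\zeta)=0$. Then $e^{-ix\cdot\zeta}f$ has integral zero, so it is the divergence of a vector field with components in $C_c^\infty(B)$. Thus $f=\sum_j(\partial_j-i\zeta_j)g_j$ with $g_j\in C_c^\infty(B)$. Since $T$ commutes with derivatives, $\widehat{Tf}(\zeta)=0$.

It follows that $\widehat{Tf}(\zeta)=H(\zeta)\hat f(\zeta)$ for a function $H$ independent of $f$. This function is entire, because for each $\zeta$ we can choose $f$ with $\hat f(\zeta)\ne0$.

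Since $\widehat{Eu}=-(n+\zeta\cdot\nabla)\hat u$, the operation $\operatorname{ad}_\sigma$ replaces $H$ by $(\sigma-\zeta\cdot\nabla)H$. Hence
$$(\sigma-\zeta\cdot\nabla)(\tau-\zeta\cdot\nabla)H=0.$$
So the Taylor series of $H$ contains only terms of degree $\sigma$ or $\tau$. ∎

## 6. Unique continuation for entire densities

This section is needed only for the statements about entire and generic densities.

**Lemma 6.** *Let $L_1,L_2$ have the same order and entire densities, and let $w_1,w_2\in\mathcal E'$. If $w_1$, $w_2$ and $F=L_1w_1-L_2w_2$ vanish on a nonempty open set $O$, then $F=0$ on $\mathbb R^n$.*

*Proof.* After mollifying and shrinking $O$, we may assume $w_j\in C_c^\infty$. By the Funk–Hecke formula,
$$
A_j(\xi)=|\xi|^{2s}\sum_{\ell\text{ even}}b_{j,\ell}(\xi/|\xi|),
$$
where $b_{j,\ell}$ is the degree-$\ell$ component of $a_j$ times a constant that is bounded uniformly in $\ell$. Define
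$$
\hat g_\ell=b_{1,\ell}(\xi/|\xi|)\hat w_1-b_{2,\ell}(\xi/|\xi|)\hat w_2,\qquad g=\sum_\ell g_\ell .
$$
Then $\hat g$ is bounded and rapidly decreasing, and $F=(-\Delta)^sg$. Since $|\xi|^\ell b_{j,\ell}(\xi/|\xi|)$ is a polynomial, $\Delta^{\ell/2}g_\ell=0$ on $O$. This is the factorization of [L], applied to each harmonic separately.

Fix $x\in O$ and $\rho>0$ with $\overline B(x,\rho)\subset O$. Put
$$
M_\ell(t)=\big(\cos(t\sqrt{-\Delta})\,g_\ell\big)(x),\qquad M=\sum_\ell M_\ell .
$$
Then $\|M_\ell\|_{L^\infty(\mathbb R)}^{1/\ell}\to0$, and $M$ is smooth with bounded derivatives. Finite propagation speed for the wave equation gives, for $|t|\le\rho$,
$$
M_\ell^{(\ell)}(t)=0,\qquad(-\partial_t^2)^sM(t)=\big(\cos(t\sqrt{-\Delta})F\big)(x)=0. \tag{9}
$$

So on $[-\rho,\rho]$, each $M_\ell$ agrees with a polynomial of degree less than $\ell$. By Bernstein's growth inequality, this polynomial is bounded at $t\in\mathbb C$ by $(1+2|t|/\rho)^\ell\|M_\ell\|_{L^\infty(\mathbb R)}$. Summing, we see that $M|_{[-\rho,\rho]}$ extends to an entire function $N$.

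By (9) and Riesz's Poisson formula for bounded continuous functions that are $s$-harmonic on an interval (see [B]),
$$
N(t)=\frac{\sin\pi s}{\pi}(\rho^2-t^2)^s\int_{|\tau|>\rho}\frac{M(\tau)\operatorname{sgn}\tau}{(\tau^2-\rho^2)^s(\tau-t)}\,d\tau,\qquad-\rho<t<\rho .
$$
By analytic continuation, this also holds for all nonreal $t$. Using $|\tau-t|\ge|\tau||\operatorname{Im}t|/|t|$, we obtain
$$|\operatorname{Im}t|\,|N(t)|\le C|t|^{1+2s}\qquad\text{for }|t|\ge\rho.$$

On the circle $|t|=R$ we have $|t^2-R^2|=2R|\operatorname{Im}t|$. The maximum principle applied to $(t^2-R^2)N(t)$ therefore gives $|N|\le C'R^{2s}$ on $|t|\le R/2$. Since $2s<2$, Cauchy's estimate with $R\to\infty$ yields $N''(0)=0$.

But $N''(0)=\Delta g(x)$. Thus both $\Delta g$ and $(-\Delta)^s\Delta g=\Delta F$ vanish on $O$. By [GSU, Theorem 1.2], an element $v$ of a Sobolev space $H^r(\mathbb R^n)$ with $v=(-\Delta)^sv=0$ on a nonempty open set is zero. Hence $\Delta g=0$ on $\mathbb R^n$, so $g=0$ and $F=0$. ∎

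## 7. Proofs of Theorems A(ii) and D

**Theorems A(ii) and D(i).** Let $u_j=f+V_jf$. Then $F=L_1u_1-L_2u_2$ vanishes on $W_2$. In each case $F$ vanishes at infinity in a cone $\Gamma$ with $\Gamma\cup-\Gamma=\mathbb R^n\setminus\{0\}$:

- In A(ii), this is Lemma 1.
- In D(i)(a), $F$ is analytic on $\Omega_e\setminus\operatorname{supp}f$, so it vanishes on the unbounded component.
- In D(i)(b), apply Lemma 6 with $O=W_2\setminus\operatorname{supp}f$.

Since $u_1\ne0$, Lemmas 2–4 provide $P,Q$ satisfying (6) and $Q(\partial)u_1=P(\partial)u_2$. Restricting to $\Omega_e$, as in [L] and [LL], gives $(Q-P)(\partial)f=0$. As $f$ is nonzero and compactly supported, the Fourier transform gives $P=Q$.

Thus $s_1=s_2$, and (6) reads $P(\partial)(k_1-k_2)=0$ on $\Gamma$. Lemma 3 gives $k_1=k_2$. ∎

This proof uses only that $u_j-f$ is supported in $\overline\Omega$. It therefore remains valid when $\Omega$ contains unknown potentials or obstacles.

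**Theorem D(ii).** Suppose that a window meets the unbounded component of $\Omega_e$. By symmetry we may assume it is $W_2$. Choose $f\ne0$ supported in a closed ball in $W_1$, so small that it omits some point of $W_2$ lying in that component. Removing from a connected open set a closed ball contained in it leaves a connected set, since $n\ge2$. So (i)(a) applies.

Suppose next that both windows meet a component $O$ of $\Omega_e$. By (2), the kernel of $\Lambda_j$ off the diagonal is
$$
S_j(x,y)=k_j(x-y)-\int_\Omega k_j(x-z)\,G_j\big[k_j(\cdot-y)|_\Omega\big](z)\,dz .
$$
The map $y\mapsto k_j(\cdot-y)|_\Omega$ is real analytic from $\Omega_e$ to $L^2(\Omega)$. So the integral is analytic on all of $O\times O$, including the diagonal.

The set $\{(x,y)\in O\times O:x\ne y\}$ is connected, so $S_1=S_2$ there; this continuation step is as in [L, §4]. Letting $x\to y$ shows that $k_1-k_2$ is bounded on a punctured neighbourhood of $0$. Both kernels are nonzero off $0$ and homogeneous of negative degree. Hence $s_1=s_2$ and $a_1=a_2$. ∎

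## 8. Proofs of Theorems A(i) and C

The source now need not lie behind the screen, so Lemma 1 does not apply to $u_f$. We apply it to commutators instead.

**Proposition 7.** *Suppose that $\Lambda_1=\Lambda_2$, that $\mu_1$ satisfies (1), and that $k_1$ is free on $\Gamma_2=\Gamma(W_2,\operatorname{conv}\overline\Omega)$. Then $s_1=s_2$, and there are $c>0$ and a nonzero homogeneous polynomial $Q$ such that*
$$
V_1=cV_2\ \text{ on }C_c^\infty(W_1),\qquad Q(\partial)(ck_1-k_2)=0\ \text{ on }\Gamma_2. \tag{10}
$$
*If in addition $L_2$ is a multiple of $L_1$, then $L_1=L_2$.*

*Proof.* Every distribution in the range of $L_1(I+V_1)-L_2(I+V_2)$ vanishes on $W_2$. Apply to this operator either $[\partial_j,\cdot\,]$ or $\operatorname{ad}_{2s_1}\operatorname{ad}_{2s_2}$. By (8), both operations remove the terms $L_1I$ and $L_2I$. So for every $f\in C_c^\infty(W_1)$, each of the pairs
$$
\big([\partial_j,V_1]f,\ [\partial_j,V_2]f\big),\qquad
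\big((\operatorname{ad}_0\operatorname{ad}_{-d}V_1)f,\ (\operatorname{ad}_d\operatorname{ad}_0V_2)f\big) \tag{11}
$$
satisfies $L_1w_1=L_2w_2$ on $W_2$. These pairs are supported in $\overline\Omega$. By Lemmas 1 and 2, they are matched on $\Gamma_2$.

We use the following observation twice.

$(*)$ *Let $T:C_c^\infty(W_1)\to\mathcal E'$ satisfy the commutation relations of Lemma 5, and suppose that every $Tf$ is supported in $\overline\Omega$. Then $T=0$.*

Indeed, if $f$ is supported in a ball $B\subset W_1$, Lemma 5 shows that $Tf$ is supported in $B\cap\overline\Omega=\emptyset$. A partition of unity handles general $f$.

If all first components in (11) were zero, $(*)$ would give $V_1=0$. By §2, this contradicts (1). So Lemma 4 provides polynomials $P,Q$, of degrees $p$ and $p+d$. Put
$$T=Q(\partial)V_1-P(\partial)V_2.$$
Applying (7) to the pairs (11), and using (8), we find $[\partial_j,T]=0$ and
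$$
\operatorname{ad}_{p+d}\operatorname{ad}_pT=Q(\partial)\operatorname{ad}_0\operatorname{ad}_{-d}V_1-P(\partial)\operatorname{ad}_d\operatorname{ad}_0V_2=0 .
$$
By $(*)$, $T=0$.

Choose $f\ge0$ with $v_1=V_1f\ne0$, and let $v_2=V_2f$. Then $Q(i\xi)\hat v_1=P(i\xi)\hat v_2$, so $v_2\ne0$. Both $v_j$ are nonnegative, hence $\hat v_j(0)>0$. Comparing the lowest-order Taylor terms at $0$ gives
$$P=cQ,\qquad c=\hat v_1(0)/\hat v_2(0)>0.$$
In particular $d=0$. Since $Q(\partial)$ is injective on $\mathcal E'$, the identities $T=0$ and (6) give (10).

Finally, suppose $L_2=\kappa L_1$. Then $V_2=V_1\ne0$, so $c=1$. Hence $(1-\kappa)Q(\partial)k_1=0$ on $\Gamma_2$, and freeness gives $\kappa=1$. ∎

**Proof of Theorem A(i).** Let $L_1=L$ and $\Lambda_2=\Lambda_1$. By Lemma 3, $k_1$ is free on $\Gamma_2$, so Proposition 7 applies. By (10) and Lemma 3 again, $ck_1-k_2=0$. The last assertion of Proposition 7 gives $L_1=L_2$. ∎

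**Proof of Theorem C(i)–(iii).** Let $L_1=L$ and $\Lambda_2=\Lambda_1$. In all three cases $k_1$ is free on $\Gamma_2$, by hypothesis or by Lemma 3. We also have
$$
w\in\mathcal E',\quad\operatorname{supp}w\subset\overline\Omega,\quad L_1w=0\text{ on }W_1\quad\Longrightarrow\quad w=0. \tag{12}
$$
To see this, note that $L_1w$ vanishes at infinity in a cone on which $k_1$ is free. This follows from Lemma 1 in case (i), from analytic continuation in case (ii), and from Lemma 6 in case (iii). Lemma 2 with $w_2=0$ then gives $w^{[m]}=0$ for all $m$.

Property (12) implies (1), since otherwise $L_1\phi=0$ on $W_1$ for every $\phi\in C_c^\infty(\Omega)$. So Proposition 7 gives $s_1=s_2=s$ and $V_1=cV_2$.

Fix a ball $B\subset\Omega$, and define $T\phi=G_1(L_2\phi|_\Omega)$ for $\phi\in C_c^\infty(B)$. Let $f\in C_c^\infty(W_1)$. Using the symmetry of $G_1$ and the equation $L_2(f+V_2f)=0$ in $\Omega$, we get
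$$
\langle L_1T\phi,f\rangle=-\langle L_2\phi,V_1f\rangle=-c\langle\phi,L_2V_2f\rangle=c\langle L_2\phi,f\rangle .
$$
Thus every distribution in the range of $L_1T-cL_2$ vanishes on $W_1$. Applying $[\partial_j,\cdot\,]$ and $\operatorname{ad}_{2s}$ gives
$$
L_1[\partial_j,T]\phi=0,\qquad L_1(\operatorname{ad}_0T)\phi=0\qquad\text{on }W_1 .
$$
By (12), $[\partial_j,T]=0$ and $\operatorname{ad}_0T=0$. Lemma 5 gives $T=\kappa I$.

Therefore $L_2\phi=\kappa L_1\phi$ in $\Omega$ for all $\phi\in C_c^\infty(B)$. Evaluating at the centre of $B$ shows that $k_2-\kappa k_1$ vanishes near $0$. By homogeneity it vanishes everywhere. The last assertion of Proposition 7 gives $L_1=L_2$. ∎

**Proof of the generic statement in Theorem C.** Fix $s$. Let $X$ be the set of strictly positive even functions in $C^r(S^{n-1})$. The set $X_0\subset X$ of finite sums of spherical harmonics is dense. Its elements are determined, by (iii), and their kernels are free on $\Gamma_2$, by Lemma 3.

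Let $Y_m$ be the set of $a\in X$ whose kernel is annihilated on $\Gamma_2$ by $P(\partial)$ for some nonzero homogeneous $P$ of degree $m$. Normalizing $P$ and using compactness shows that $Y_m$ is closed.

Let $Z_N$ be the set of $a\in X$ for which some stable operator of the same order, with symbol $A$, has the same map $\Lambda$ and satisfies
$$
N^{-1}\le A\le N\ \text{ on }S^{n-1},\qquad \max_{S^{n-1}}|A-A_a|\ge N^{-1}. \tag{13}
$$
Here $A_a$ is the symbol belonging to $a$. We claim that $Z_N$ is closed.

Let $a_i\in Z_N$ converge to $a\in X$, and let $\mu_i$ be the spectral measures of the competing operators. The integral of a symbol over the sphere is a fixed positive multiple of the mass of its spectral measure. So the masses are bounded, and a subsequence of $(\mu_i)$ converges weak-$*$. By equicontinuity, the corresponding symbols converge uniformly on the sphere, and the limit satisfies (13).

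Uniform convergence of symbols on the sphere gives norm convergence of the forms on $H^s$. These forms are uniformly coercive on $\widetilde H^s(\Omega)$, so the solutions $u_f$ and the pairings $\langle\Lambda f,g\rangle$ converge. The same holds for the operators with densities $a_i$. Hence $a\in Z_N$, which proves the claim.

The set
$$X\setminus\Big(\bigcup_mY_m\cup\bigcup_NZ_N\Big)$$
is therefore a $G_\delta$ set. It contains $X_0$, so it is dense. If $a$ belongs to it, Proposition 7 shows that any stable operator with the same data has the same order. Since $a$ lies in no $Z_N$, that operator also has the same symbol. ∎
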